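\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}{\mathcal{T}}

\begin{document}

\title{Vertex Bounds in Odd-Dimensional Triangulations\\ by a Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spreer and Tobin determined the largest number of vertices in a generalised triangulation of a closed connected $d$-manifold with $n$ facets, $d$ odd, unless $n$ is odd and $1<n<d$. We give a short proof of their theorem, based on counting modulo two the facets that have the same multiset of vertices. The proof also covers the excluded values of $n$, and so confirms their conjecture in all odd dimensions: the maximum is $\frac n2+d$ if $n$ is even and less than $d$, and $n+\frac{d-1}{2}$ otherwise.
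\end{abstract}

\section{Introduction}
\label{sec:intro}

A generalised triangulation describes a piecewise linear (PL) manifold by a list of simplices and a pairing of their codimension-one faces. Unlike in a simplicial complex, a facet may meet the same vertex several times, and different facets may have the same vertices. We are concerned with the following question.

\begin{center}
\em How many vertices can a closed connected $d$-dimensional\\ triangulation with $f_d$ facets have?
\end{center}

For simplicial manifolds, the number $f_0$ of vertices is controlled by the Lower Bound Theorem of Barnette and Kalai \cite{Barnette,Kalai}. Generalised triangulations can have many more. In dimension three, Burton \cite[Lemma 6.2]{Burton} proved $f_0\le f_3+1$ for $f_3>2$. Spreer and Tobin \cite[Conjecture 4.1]{ST} proposed a sharp bound for manifolds of every dimension. Their main theorem \cite[Theorem 4.2]{ST} establishes it for $d=2$, and for odd $d$ except when $f_d$ is odd and $1<f_d<d$.

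Their proof sweeps through the dual graph while recording the size of a cut. Together with a lemma on self-gluings of a single simplex, this gives the estimate
\[
f_0\le \frac{d+1}{2(d-l)}\,f_d+(d-l)-\frac1{d-l},
\]
where $l$ is the largest number of loops at a node. The parameter $l$ is then eliminated by separate calculations for small and large $f_d$, each ending in a rounding argument. We know of no other proof.

\paragraph*{Outline of paper and contributions.}

After fixing terminology in Section~\ref{sec:background}, we prove the theorem of Spreer and Tobin in Section~\ref{sec:bounds}, including the odd-dimensional cases they left open (Theorem~\ref{thm:main}). We sort the facets by their \emph{type}, that is, their multiset of vertices. The two bounds in the theorem then come from the two sides of a dichotomy.
\begin{itemize}
\item If every type occurs an even number of times, there are at most $f_d/2$ types. Each type after the first brings at most one new vertex, so $f_0\le \frac{f_d}{2}+d$.
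\item If some type occurs an odd number of times, we find a mod~$2$ simplicial cycle among the types. Such a cycle has no more vertices than facets, and this gives $f_0\le f_d+\lfloor d/2\rfloor$.
\end{itemize}
Cuts, loops and the size of $f_d$ play no part in either argument. For sharpness we use the spheres of \cite[Proposition 4.3]{ST}, which Spreer and Tobin trace back to Burton for $d=3$. Recognising them as joins of circles replaces the analysis of their boundary identifications. Doubles of stacked balls supply the other examples.

Several ingredients have precedents. Lemma~\ref{lem:growth} is the spanning tree argument of \cite[Lemma 6.2]{Burton} and \cite[Proposition 3.4]{ST}, applied to types in place of facets. Counting ridges modulo two is familiar from Sperner's lemma. The parity of the number of facets on a given vertex set appears in the work of Masuda \cite{Masuda} and of Miller and Reiner \cite{MR} on simplicial posets, where no facet repeats a vertex. In that setting Kolins \cite[Section 5.1]{Kolins} combines a ridge count with adding one vertex at a time. The step that handles repeated vertices here is to fix the square part of a type, in Lemma~\ref{lem:odd}. No result of these papers is used in our proofs.

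\section{Background}
\label{sec:background}

\subsection{Triangulations}

A \emph{(generalised) triangulation} $\tri$ of dimension $d\ge1$ consists of finitely many $d$-simplices, its \emph{facets}, and a set of gluings. We call the vertices and the $(d-1)$-faces of these simplices, before any identification, \emph{corners} and \emph{sides}. A \emph{gluing} is an affine isomorphism between two distinct sides, possibly of the same facet, and no side takes part in more than one gluing. The quotient space is $|\tri|$. The \emph{vertices} of $\tri$ are the classes of corners in $|\tri|$, and $f_i$ is the number of $i$-faces after identification.

The triangulation is \emph{closed} if every side is glued. It is \emph{connected} if $|\tri|$ is connected. Equivalently, its \emph{dual graph}, which has the facets as nodes and the gluings as arcs, is connected.

\subsection{Types}

We record multisets of vertices as monomials, treating the vertices of $\tri$ as commuting variables.

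\begin{definition}
The \emph{type} of a facet or side is the product, over its corners, of the vertices at those corners. For a monomial $\mu$, let $N(\mu)$ be the number of facets of type $\mu$. The \emph{types of $\tri$} are the monomials with $N(\mu)>0$.
\end{definition}

Two sides that are glued together have the same type. For a set $S$ of vertices we write $x_S$ for their product. Every monomial is uniquely of the form $h^2x_S$, where $S$ is the set of vertices with odd exponent.

\subsection{Joins}

Let $\mathcal K$ and $\mathcal L$ be closed connected triangulations. Their \emph{join} $\mathcal K*\mathcal L$ has a facet $\Delta*\Delta'$ for each facet $\Delta$ of $\mathcal K$ and $\Delta'$ of $\mathcal L$. Its gluings are those of either factor, extended by the identity on a facet of the other. It is closed and connected, of dimension $\dim\mathcal K+\dim\mathcal L+1$. Since the dual graphs are connected, all the copies of a facet of one factor become identified, so $|\mathcal K*\mathcal L|=|\mathcal K|*|\mathcal L|$. Under joins, facet numbers multiply and vertex numbers add.

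\section{Sharp upper bounds on vertex numbers}
\label{sec:bounds}

The following statement contains \cite[Theorem 4.2]{ST}. The cases where $d$ and $f_d$ are odd and $1<f_d<d$ were previously conjectural.

\begin{theorem}
\label{thm:main}
Let $\tri$ be a closed connected $d$-dimensional triangulation with $f_0$ vertices and $f_d$ facets.
\begin{enumerate}[label=(\alph*)]
\item If $d$ is odd, then
\[
f_0\le
\begin{cases}
\frac{f_d}{2}+d & \text{if $f_d$ is even and $f_d<d$,}\\[3pt]
f_d+\frac{d-1}{2} & \text{otherwise.}
\end{cases}
\]
\item If $d=2$ and $|\tri|$ is a surface, then $f_2$ is even and $f_0\le\frac{f_2}{2}+2$.
\item A triangulation of the PL $d$-sphere attains equality in (a) for every odd $d$ and every $f_d\ge1$, and in (b) for every even $f_2\ge2$.
\end{enumerate}
\end{theorem}

We first give the two families of spheres needed for part (c).

\begin{proposition}
\label{prop:join}
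For $d$ odd and $n\ge1$, the $d$-sphere has a triangulation with $n$ facets and $n+\frac{d-1}{2}$ vertices.
\end{proposition}

\begin{proof}
Let $C_m$ be the circle with $m\ge 1$ edges and $m$ vertices. The join
\[
C_n*C_1*\dots*C_1,
\]
with $\frac{d-1}{2}$ copies of $C_1$, has dimension $d$ and the required numbers of facets and vertices. Trisecting the edges of each factor subdivides it into a simplicial join of $\frac{d+1}{2}$ polygons, which is a standard PL $d$-sphere.
\end{proof}

\begin{proposition}
\label{prop:double}
For $d\ge2$ and even $n\ge2$, the $d$-sphere has a triangulation with $n$ facets and $\frac n2+d$ vertices.
\end{proposition}

\begin{proof}
Start with a $d$-simplex, and $\frac n2-1$ times attach a new simplex along one unglued side. The result is a PL ball with $\frac n2$ facets and $\frac n2+d$ vertices. All its vertices lie on the boundary: as $d\ge2$, each corner of a newly attached simplex lies on one of its $d$ unglued sides. Two copies of this ball, glued by the identity along their boundaries, form the required sphere.
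\end{proof}

The upper bounds rest on two lemmas. In both, $\tri$ is a closed connected triangulation of any dimension $d\ge1$, and $t\le f_d$ is its number of types.

\begin{lemma}
\label{lem:growth}
If $k\ge1$ distinct types of $\tri$ together involve at most $w$ vertices, then $f_0\le w+t-k$.
\end{lemma}

\begin{proof}
Mark these $k$ types. As long as some type is unmarked, connectedness gives a facet of unmarked type glued to a facet of marked type. Only one corner of the former lies off the glued side, so marking its type brings in at most one new vertex. After $t-k$ such steps all types are marked and all vertices have appeared.
\end{proof}

\begin{lemma}
\label{lem:odd}
If $N(\mu)$ is odd for some type $\mu$, then $f_0\le t+\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
Write $\mu=h^2x_{S_0}$ and $s=|S_0|$, so that $2\deg h+s=d+1$. If $s=0$, then $d$ is odd and $\mu$ involves at most $\frac{d+1}{2}=1+\lfloor d/2\rfloor$ vertices, so Lemma~\ref{lem:growth} with $k=1$ gives the result. Suppose now that $s\ge1$, and hence $\deg h\le\lfloor d/2\rfloor$. Keeping $h$ fixed, consider the non-empty family of $s$-element sets of vertices
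\[
Z=\{\,S : N(h^2x_S)\text{ is odd}\,\}.
\]

We claim that \emph{every $(s-1)$-element set $R$ lies in an even number of members of $Z$}. The sides of type $\rho=h^2x_R$ are paired by the gluings, so their number is even. A facet has such a side only if its type is $\rho y$ for some vertex $y$, and then it has one for each of its corners at $y$. The number of these corners is the exponent of $y$ in $\rho y$, which is odd exactly when $y\notin R$. Therefore
\[
\sum_{y\notin R}N\big(h^2x_{R\cup\{y\}}\big)\equiv0\pmod 2,
\]
which is the claim.

Let $u\in S\in Z$. By the claim, for each $y\in S\setminus\{u\}$ there is a member of $Z$ that meets $S$ in exactly $S\setminus\{y\}$. Together with $S$, these are $s$ distinct members containing $u$. So every vertex of $\bigcup Z$ lies in at least $s$ members, while every member has $s$ vertices. Double counting gives $|\bigcup Z|\le|Z|$.

The $|Z|$ types $h^2x_S$, $S\in Z$, thus involve at most $|Z|+\deg h$ vertices, and Lemma~\ref{lem:growth} gives $f_0\le t+\deg h\le t+\lfloor d/2\rfloor$.
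\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If some $N(\mu)$ is odd, Lemma~\ref{lem:odd} gives
\begin{equation}
\label{eq:odd}
f_0\le f_d+\tfrac{d-1}{2}.
\end{equation}
Otherwise $f_d$ is even and $t\le f_d/2$. Lemma~\ref{lem:growth}, with $k=1$ and $w=d+1$, then gives
\begin{equation}
\label{eq:even}
f_0\le \tfrac{f_d}{2}+d.
\end{equation}
Hence \eqref{eq:odd} holds whenever $f_d$ is odd. For even $f_d$, the larger of the two bounds holds. This is \eqref{eq:even} if $f_d\le d-1$, and \eqref{eq:odd} if $f_d\ge d+1$.

(b) Pairing the sides gives $2f_1=3f_2$. So $f_2$ is even, and $f_0-\frac{f_2}{2}=\chi(|\tri|)\le2$.

(c) This is Propositions~\ref{prop:join} and~\ref{prop:double}.
\end{proof}

\begin{remark}
For even $d$, the two lemmas give $f_0\le\max\{\frac{f_d}{2}+d,\ f_d+\frac d2\}$. This recovers the bound $f_0\le\frac{f_d}{2}+d$ for $f_d\le d$ from \cite[Proposition 4.8]{ST}. Spreer and Tobin conjecture that bound for all triangulations of closed connected even-dimensional manifolds \cite[Conjecture 5.1]{ST}, and we do not settle this for $d\ge4$. Our lemmas make no use of the manifold condition, whereas the examples in \cite[Section 6]{ST} show that a proof of that conjecture must.
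\end{remark}

\end{document}
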